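\documentclass[12pt]{article}
\usepackage{mathpazo}
\usepackage{latexsym}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1:}}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Sharp comparison of the doubling metric with doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Flesch, Predtetchinski and Suomala compared the doubling metric $d$ of a metric space with a distance $m$ defined by its doubling measures, and proved that $d\le 24m+8$ for finite unions of open balls. We prove the optimal inequalities $m/2\le d\le 2m+1$. We also remove the restriction to finite unions of balls, for which it is necessary to compute the doubling distance modulo thin sets. The resulting distance $e$ satisfies $m/2\le e\le 2m$ on all bounded Borel sets, again with optimal constants, and $e=m$ on the real line and in ultrametric spaces. Finally, we answer a question of the same authors: a homeomorphism of uniformly perfect spaces that is bi-Lipschitz for the doubling metric is quasisymmetric.
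\end{abstract}

\section{Introduction}
A measure on a metric space $(X,\delta)$ is $C$-doubling if doubling the radius of a ball increases its measure at most by the factor $C$. Although this condition refers only to balls, it restricts the relative size of much more general sets. For Borel sets $U$ and $V$, the strength of the restriction is recorded by the least exponent $m(U,V)=t$ such that
\[C^{-t}\mu(U)\le\mu(V)\le C^{t}\mu(U)\]
for every $C$ and every $C$-doubling measure $\mu$. It is natural to ask how this exponent can be read off from the sets. For related work on doubling conditions for general sets, and on sets that are null or positive for all doubling measures, see \cite{BHM,ORS}.

Flesch, Predtetchinski and Suomala \cite{FPS} introduced $m$ together with a geometric counterpart. The predecessor $U_*$ of an open set $U$ is the union of the doubles of the open balls lying in $U$, and the doubling distance $d(U,V)$ counts how often one must pass to the predecessor until each of the two sets has grown to cover the other. They showed that $m\le 3d$ for all open sets. Their main theorem \cite[Theorem 3.2]{FPS} is the converse estimate
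\begin{equation}\label{eq:old}
d(U,V)\le 24\,m(U,V)+8
\end{equation}
for \emph{simple} open sets, that is, for non-empty finite unions of open balls. They remarked that the constants could be improved, and showed that no estimate of this kind holds for all bounded open sets, even in $\R$. We know of no later improvement of \eqref{eq:old}.

We determine the optimal constants. For simple open sets in any metric space that carries a doubling measure,
\begin{equation}\label{eq:new}
\tfrac12\,m(U,V)\le d(U,V)\le 2\,m(U,V)+1 .
\end{equation}
For every integer value of $m$ the upper bound is attained by two balls in a closed subset of the line. For every value of $d$ the lower bound is approached in the Euclidean plane. In length spaces the optimal upper bound is $m+1$, and in ultrametric spaces $d=m$.

Our main result (Theorem \ref{thm:main}) assumes no regularity of the sets at all. A set is \emph{thin} if it is null for all doubling measures. Let $e$ be defined like $d$, but with every inclusion understood up to a thin set. Then
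\[\tfrac12\,m(U,V)\le e(U,V)\le 2\,m(U,V)\]
for all bounded Borel sets, and neither constant can be improved. On the real line and in ultrametric spaces we obtain the exact formula $m=e$. Thus thin sets are the only obstruction to extending \eqref{eq:old} beyond simple sets.

Section \ref{sec:def} contains the definitions and the upper bound for $m$. In Section \ref{sec:main} we prove the main result, establish \eqref{eq:new}, and give the examples showing sharpness. In Section \ref{sec:maps} we solve the open problem of \cite[Section 5.1]{FPS} on quasisymmetric maps, and use the main result to obtain its analogue for maps that preserve doubling measures.

\section{The essential doubling distance}\label{sec:def}
\subsection{Main definitions}
We write $O(x,r)$ and $B(x,r)$ for open and closed balls. A ball is always given together with a centre and a radius, and $2O=O(x,2r)$ if $O=O(x,r)$. Measures are Borel measures, and $\N=\{0,1,2,\dots\}$. A measure $\mu$ is \emph{$C$-doubling}, written $\mu\in\mathcal D_C(X)$, if
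\[0<\mu(2O)\le C\mu(O)<\infty\]
for all open balls $O$. Taking monotone limits gives the same inequality for closed balls. Until Section \ref{sec:maps} we assume that $X$ carries a doubling measure.

We use the following standard facts. Bounded subsets of $X$ are totally bounded, so $X$ is separable. The Lebesgue density theorem holds for every doubling measure $\mu$ \cite[Theorem 1.8]{Hei}: if $E$ is a Borel set, then $\mu(E\cap O(y,r))/\mu(O(y,r))\to0$ as $r\to0$ for $\mu$-almost every $y\notin E$. A non-isolated point $x$ is thin, because the balls $O(y,\delta(x,y))$ have measure tending to $0$ as $y\to x$, while their doubles contain $x$. If $X$ is unbounded, then $\mu(X)=\infty$. Indeed, otherwise the balls $O(y,\delta(x,y)/2)$ would have measure tending to $0$ as $\delta(x,y)\to\infty$, while their quadruples contain $O(x,1)$. Finally, thin sets have empty interior. Hence, if $W$ is open and $W\setminus E$ is thin, then $W\subseteq\cl E$.

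Following \cite{FPS}, for an open set $U$ we put $U_*=\bigcup\{2O:O\subseteq U\}$, denote the iterates of this operation by $U_*^n$, and set
\[d_\to(U,V)=\inf\{n\in\N:V\subseteq U_*^n\}.\]
For Borel sets $U$ and $V$ we set
\[m_\to(U,V)=\inf\{t\ge0:\mu(V)\le C^t\mu(U)\text{ for all }C\ge1\text{ and all }\mu\in\mathcal D_C(X)\}.\]
Here and below $\inf\emptyset=\infty$. For a Borel set $U$ and $s\ge2$, define the Borel set
\[U_{[s]}=U\cup\bigcup\{O(x,sr):O(x,r)\setminus U\text{ is thin}\}.\]
We call $U_\sharp=U_{[2]}$ the \emph{essential predecessor} of $U$. The iterates are denoted by $U_{[s]}^n$ and $U_\sharp^n$, and
\[e_\to(U,V)=\inf\{n\in\N:V\setminus U_\sharp^n\text{ is thin}\}.\]
The \emph{essential doubling distance} is $e(U,V)=\max\{e_\to(U,V),e_\to(V,U)\}$. The distances $d$ and $m$ are obtained from $d_\to$ and $m_\to$ in the same way. We write $\mathcal U_X$ for the family of non-empty bounded open sets.

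All these operations are monotone in $U$. If $U$ is changed by a thin set, then so is $U_\sharp$, and it follows that $e_\to$ satisfies the triangle inequality. For open sets $U_*\subseteq U_\sharp$, so that $e_\to\le d_\to$. Also,
\begin{equation}\label{eq:three}
U_{[3]}\subseteq U_\sharp^2,
\end{equation}
since $O(x,2r)\subseteq U_\sharp$ implies $O(x,4r)\subseteq U_\sharp^2$.

\subsection{Basic estimates for doubling measures}
The first lemma is the usual finite form of the Vitali covering argument.

\begin{lemma}\label{lem:cover}
Let $\mu\in\mathcal D_C(X)$, let $\tau$ be a measure, and let $\mathcal F$ be a family of open balls with $\mu(O)\le\tau(O)$ for all $O\in\mathcal F$. Then
\[\mu\Big(\bigcup_{O\in\mathcal F}2O\Big)\le C^2\,\tau\Big(\bigcup_{O\in\mathcal F}O\Big).\]
If $\tau=\mu$, and $X$ is ultrametric or $X=\R$, then $C^2$ can be replaced by $C$.
\end{lemma}
\begin{proof}
By separability and monotone convergence we may assume that $\mathcal F$ is finite. Go through the balls in order of decreasing radius, and select a ball if it misses those already selected. Every $O(x,r)\in\mathcal F$ meets a selected ball $O(x',r')$ with $r'\ge r$, and then $O(x,2r)\subseteq O(x',4r')$. Summing over the selected balls gives the claim. In an ultrametric space we even have $O(x,2r)\subseteq O(x',2r')$. In $\R$, use the components of $\bigcup\mathcal F$ in place of the selected balls.
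\end{proof}

Taking $\tau=\sigma/t$ and letting $t\to\infty$, we see that for a finite measure $\sigma$ and a doubling measure $\mu$,
\begin{equation}\label{eq:max}
\sup_{r>0}\frac{\sigma(O(y,r))}{\mu(O(y,r))}<\infty\qquad\text{for $\mu$-almost every }y.
\end{equation}

\begin{prop}\label{prop:upper}
For all Borel sets $U$ and $V$ we have $m_\to(U,V)\le2e_\to(U,V)$. If $X$ is ultrametric or $X=\R$, then $m_\to(U,V)\le e_\to(U,V)$.
\end{prop}
\begin{proof}
Let $W$ be the union of the balls $O$ for which $O\setminus U$ is thin. By separability $W\setminus U$ is thin. For $\mu\in\mathcal D_C(X)$, Lemma \ref{lem:cover} gives
\[\mu(U_\sharp)\le\mu(U\setminus W)+C^2\mu(W)\le C^2\mu(U),\]
with $C$ instead of $C^2$ in the two special cases. Now iterate.
\end{proof}

The next lemma allows us to add mass to a non-thin set without destroying the doubling property.

\begin{lemma}\label{lem:add}
Let $\lambda$ be a doubling measure and let $E$ be a Borel set that is not thin. There are a measure $\sigma$ and a constant $K$ such that $\sigma(E)>0$, $\sigma(X)<\infty$, and
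\[\sigma(2O)\le K\big(\sigma(O)+\lambda(O)\big)\qquad\text{for all open balls }O.\]
\end{lemma}
\begin{proof}
Choose a doubling measure $\nu$ and a point $z$ with $\nu(E\cap O(z,1))>0$. Let $C\ge2$ be a doubling constant for both $\lambda$ and $\nu$. Put $p=\log_2C$, $\phi(y)=\max\{0,1-\delta(y,z)\}$ and $d\sigma=\phi^p\,d\nu$.

Consider $O=O(x,r)$. We may assume that $2O$ meets $O(z,1)$. If $\phi(x)\ge2r$, then $\phi\ge\phi(x)/2$ on $O$ and $\phi\le2\phi(x)$ on $2O$, so $\sigma(2O)\le4^pC\sigma(O)$. If $\phi(x)<2r$, put $\bar r=\min\{r,1\}$. Then $\phi\le4\bar r$ on $2O$, so $\sigma(2O)\le(4\bar r)^p\nu(O(z,1))$. On the other hand $O(z,1)\subseteq O(x,2r+2)$, which gives $\lambda(O(z,1))\le C(4/\bar r)^p\lambda(O)$. Together these bound $\sigma(2O)$ by a fixed multiple of $\lambda(O)$.
\end{proof}

\section{How far apart can the distances be?}\label{sec:main}
Since $m$ does not see thin sets, one might try to extend \eqref{eq:old} by filling in the thin holes of $U$ and $V$ and then using $d$. This does not work, because new holes can be created along the way. That is why $e$ discards thin sets at every step.

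\begin{exl}\rm
Let $V\subseteq\R$ be a bounded open interval and let $M\in\N$. By \cite[Example 3.1]{FPS}, there is an open set $W\subseteq V$ such that $V\setminus W$ is countable and $d(W,V)=M$. Let $U$ be the union of the open middle halves of the components of $W$. Both $U$ and $V$ are the interiors of their closures, so neither has thin holes. But $U_*=W$, and therefore $d(U,V)=M+1$, while $m(U,V)\le e(U,V)=1$.
\end{exl}

\subsection{Statement of the main results}
Recall that $X$ is a \emph{length space} if the distance between any two points is the infimum of the lengths of the curves joining them.

\begin{thm}\label{thm:main}
Let $X$ be a metric space that carries a doubling measure. Let $U$ and $V$ be Borel sets, and suppose that $U$ has finite measure for at least one doubling measure. Then
\[\tfrac12\,m_\to(U,V)\le e_\to(U,V)\le2\lfloor m_\to(U,V)\rfloor .\]
If $X$ is a length space, then $e_\to(U,V)\le m_\to(U,V)$. If $X$ is ultrametric or $X=\R$, then $e_\to(U,V)=m_\to(U,V)$.
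\end{thm}

\begin{rem}\rm
\emph{(a)} The assumption holds whenever $U$ is bounded. If it fails, then trivially $m_\to(U,V)=0$ for every $V$. So every pair of Borel sets is accounted for. The space need not be complete.\medskip

\noindent\emph{(b)} Let $U$ be a bounded Borel set and $V\in\mathcal U_X$. By the theorem, $\mu(V)/\mu(U)$ is bounded by a fixed power of the doubling constant of $\mu$ if and only if $U$ contains a ball up to a thin set. Indeed, if there is no such ball, then $U_\sharp=U$. In particular, no such bound holds for a nowhere dense compact set, even one that is fat in the sense of \cite{ORS}.
\end{rem}

We now return to the doubling metric. Write $N_\rho(E)=\{y:\dist(y,E)<\rho\}$, and for $U\in\mathcal U_X$ let
\[\ell(U)=\min\{k\in\N:N_\rho(U)\subseteq U_*^k\text{ for some }\rho>0\}.\]
If $U$ is simple, then taking for $\rho$ the smallest of the radii shows that $\ell(U)\le1$, and that $\ell(U)=0$ if $X$ is ultrametric.

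\begin{thm}\label{thm:open}
Let $X$ be a metric space that carries a doubling measure, let $U\in\mathcal U_X$, and let $V$ be open. Then
\[\tfrac12\,m_\to(U,V)\le d_\to(U,V)\le2\lfloor m_\to(U,V)\rfloor+\ell(U).\]
In length spaces and ultrametric spaces the factor $2$ on the right can be omitted. In particular, simple open sets satisfy \eqref{eq:new}; they satisfy $d\le m+1$ in length spaces and $d=m$ in ultrametric spaces.
\end{thm}

Let $C_U$ be the least doubling distance from $U$ to a simple open set. The next statement replaces the bound $24m(U,V)+73C_U+73C_V+8$ of \cite[Corollary 3.4]{FPS}.

\begin{cor}\label{cor:CU}
For $U,V\in\mathcal U_X$ we have $d(U,V)\le2m(U,V)+3\max\{C_U,C_V\}+1$.
\end{cor}

These results rest on the following proposition.

\begin{prop}\label{prop:key}
Let $U$ and $V$ be as in Theorem \ref{thm:main}. Suppose that $s>2$, or that $s=2$ and $X$ is a length space or an ultrametric space. If $n\in\N$ and $V\setminus U_{[s]}^n$ is not thin, then $m_\to(U,V)\ge n+1$.
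\end{prop}

\subsection{The proof of Proposition \ref{prop:key}}
As in \cite{FPS}, we construct an increasing chain of sets starting at $U$, change a doubling measure by a large factor $T$ at each link, and let $T\to\infty$. Our chain is different: we double all balls that lie \emph{almost} inside the previous set, in the sense of measure. As a result no partitions or renormalisations are needed, and the doubling constant grows only linearly in $T$. Such chains are variants of the iterated halos used for maximal operators, see \cite{HS,HLP}, and the weight built from them is in the spirit of Rubio de Francia's iteration \cite{RdF}. The case of a single link is the argument of \cite[Remark 2.8]{FPS}. The main work, in Part II, is to show that the chain grows no faster than the sets $U_{[s]}^k$.\bigskip

\noindent\textsc{Part I: Constructing the chains.}
Put $G_k=U_{[s]}^k$ for $0\le k\le n$, and fix $\lambda\in\mathcal D_C(X)$ with $\lambda(U)<\infty$. Consider the set $V\setminus G_n$ and the sets $Q\setminus G_k$, where $k\le n$ and $Q$ runs through a countable base of $X$. List those that are not thin as $F_1,F_2,\dots$, with repetitions allowed. Let $\sigma_i$ be given by Lemma \ref{lem:add} for $\lambda$ and $F_i$, normalised so that $\sigma_i(X)=2^{-i}$. Define
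\[\lambda_j=\lambda+\sum_{i=1}^j\sigma_i,\qquad\sigma=\sum_{i=1}^\infty\sigma_i,\qquad\Lambda=\lambda+\sigma .\]
Each $\lambda_j$ is doubling, say with constant $C_j$. The measure $\Lambda$ need not be doubling, but it is finite on bounded sets, $\Lambda(V\setminus G_n)>0$, and
\begin{equation}\label{eq:detect}
\text{if $W$ is open and }\Lambda(W\setminus G_k)=0,\text{ then }W\setminus G_k\text{ is thin.}
\end{equation}

From now on the indices $i$ and $j$ range over the integers that are at least $2C$. For a Borel set $E$ let
\[H_j(E)=E\cup\bigcup\{2O:\ j\lambda_j(O\setminus E)<\Lambda(2O)\}.\]
This Borel set increases with $E$ and decreases with $j$. Hence, for each $k$, the iterates $H_j^k(U)$ decrease with $j$.

If $j\lambda_j(O\setminus E)<\Lambda(2O)$, then $\lambda(O\setminus E)\le\frac12\lambda(O)+\sigma(2O)$. Thus $\lambda(O)\le2\lambda(O\cap E)+2\sigma(2O)$, and so
\begin{equation}\label{eq:size}
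\lambda(2O)\le2C\big(\lambda(2O\cap E)+\sigma(2O)\big).
\end{equation}
Applying Lemma \ref{lem:cover} to these balls $2O$, we see that $\lambda(E)<\infty$ implies $\lambda(H_j(E))<\infty$. Consequently all the sets $H_j^k(U)$ have finite $\Lambda$-measure.\bigskip

\noindent\textsc{Part II: Passing to the limit.}
We prove by induction that
\begin{equation}\label{eq:limit}
\Lambda\Big(\bigcap_jH_j^k(U)\setminus G_k\Big)=0\qquad\text{for }0\le k\le n.
\end{equation}
This is trivial for $k=0$. Suppose that it holds for some $k<n$, and write $E_j=H_j^k(U)$. These sets decrease and have finite measure, so
\begin{equation}\label{eq:conv}
\Lambda(E_j\setminus G_k)\to0 .
\end{equation}

First we show that for $\Lambda$-almost every $y\notin G_k$ there are $i$ and $c>0$ such that
\begin{equation}\label{eq:good}
y\notin E_i,\quad\text{and}\quad\lambda_i(O\setminus E_i)\ge c\,\Lambda(2O)\text{ for all balls $O$ of radius $<c$ with }y\in2O.
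\end{equation}
Fix $i$. If $O=O(x,r)$ and $y\in2O$, then $2O\subseteq O(y,4r)\subseteq O(x,8r)$, and hence
\[\lambda_i(O\setminus E_i)\ge C_i^{-3}\lambda_i(O(y,4r))-\lambda_i(E_i\cap O(y,4r)).\]
By the density theorem and \eqref{eq:max}, both applied to $\lambda_i$, there is a $\lambda_i$-null Borel set $Z_i$ such that every $y\notin E_i\cup Z_i$ satisfies \eqref{eq:good} for some $c$. For each $l$, the set $\bigcap_{i\ge l}Z_i$ is null for all the measures $\lambda_i$, and hence for $\Lambda$. So $\Lambda$-almost every $y$ lies outside infinitely many $Z_i$. By the induction hypothesis, $\Lambda$-almost every $y\notin G_k$ lies outside $E_i$ for all large $i$. This proves the assertion.

Now take a point $y\in\bigcap_jH_j(E_j)$ that satisfies \eqref{eq:good}. For $j\ge i$ we have $y\notin E_j$, so there is a ball $O_j=O(x_j,r_j)$ with
\[y\in2O_j,\qquad\lambda_j(O_j\setminus E_j)<\Lambda(2O_j)/j .\]
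Since $\lambda_j(O_j\setminus E_j)\ge\lambda_i(O_j\setminus E_i)$, it follows from \eqref{eq:good} that $r_j\ge c$ for all large $j$. We may also assume that the radii are bounded above. If $X$ is bounded, we replace $r_j$ by $\min\{r_j,1+\operatorname{diam}X\}$, which changes neither of the sets $O_j$ and $2O_j$. If $X$ is unbounded, then $\lambda(X)=\infty$, while by \eqref{eq:size}
\[\lambda(O(y,2r_j))\le C\lambda(2O_j)\le2C^2(\lambda(E_i)+1).\]
Thus the balls $2O_j$ lie in a fixed bounded set, and \eqref{eq:conv} gives
\begin{equation}\label{eq:small}
\Lambda(O_j\setminus G_k)\le\Lambda(2O_j)/j+2^{-j}+\Lambda(E_j\setminus G_k)\to0 .
\end{equation}

Using total boundedness, pass to a subsequence along which $(x_j)$ is Cauchy and $r_j\to r\in(0,\infty)$. Given $0<\epsilon<r/2$, let $x$ be a sufficiently late term of $(x_j)$. Then $\delta(x,y)<2r+\epsilon$, and $O(x,r-\epsilon)\subseteq O_j$ for all large $j$. By \eqref{eq:small} and \eqref{eq:detect}, we have found $x$ such that
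\begin{equation}\label{eq:ball}
\delta(x,y)<2r+\epsilon\qquad\text{and}\qquad O(x,r-\epsilon)\setminus G_k\text{ is thin.}
\end{equation}
There are three cases.

\emph{Suppose that $s>2$.} Choosing $\epsilon$ with $s(r-\epsilon)\ge2r+\epsilon$, we get $y\in G_{k+1}$.

\emph{Suppose that $s=2$ and $X$ is ultrametric.} The balls $O_j$ lie in a totally bounded set and their radii are at least some $r_0>0$. Each of them is therefore a union of members of a fixed finite family of balls of radius $r_0$, and some set occurs infinitely often among them. For the corresponding indices, \eqref{eq:small} forces $\Lambda(O_j\setminus G_k)=0$. By \eqref{eq:detect}, $y\in2O_j\subseteq G_{k+1}$.

\emph{Suppose that $s=2$ and $X$ is a length space.} With $x$ as in \eqref{eq:ball}, a curve from $x$ to $y$ of length less than $2r+\epsilon$ contains a point $z$ with $\delta(x,z)\le2r-3\epsilon$ and $\delta(z,y)\le4\epsilon$. Then $O(z,\epsilon)\subseteq G_{k+1}\cap O(y,5\epsilon)$. As $\epsilon$ is arbitrarily small, $G_{k+1}$ has positive upper density at $y$ for every doubling measure. By the density theorem, the points $y\notin G_{k+1}$ under consideration form a null set for every $\lambda_j$, and hence for $\Lambda$.

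In each case \eqref{eq:limit} follows for $k+1$.\bigskip

\noindent\textsc{Part III: Constructing a measure.}
Since $\Lambda(V\setminus G_n)>0$, by \eqref{eq:limit} and monotonicity we can fix $j$ with $\lambda_j(V\setminus H_j^n(U))>0$. Put $W_k=H_j^k(U)$ for $0\le k\le n$, and $W_{n+1}=X$. Let $h(y)=\min\{k:y\in W_k\}$, and for $T\ge1$ define
\[d\mu_T=T^{h}\,d\lambda_j .\]
We claim that $\mu_T$ is $KT$-doubling, where $K=\max\{j,C_j\}$. Take a ball $O$ and let $k$ be the maximum of $h$ on $2O$, so that $\mu_T(2O)\le T^k\lambda_j(2O)$. If $k\le1$, this is at most $TC_j\mu_T(O)$. If $k\ge2$, then $2O$ is not contained in $W_{k-1}=H_j(W_{k-2})$. By the definition of $H_j$ we have $j\lambda_j(O\setminus W_{k-2})\ge\Lambda(2O)\ge\lambda_j(2O)$, and therefore
\[\mu_T(O)\ge T^{k-1}\lambda_j(O\setminus W_{k-2})\ge\frac{T^{k-1}}{j}\,\lambda_j(2O)\ge\frac{\mu_T(2O)}{jT}.\]
This proves the claim. Finally,
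\[\mu_T(U)=\lambda_j(U)<\infty,\qquad\mu_T(V)\ge T^{n+1}\lambda_j(V\setminus W_n).\]
If $t<n+1$, then the inequality $\mu_T(V)\le(KT)^t\mu_T(U)$ fails for large $T$. Hence $m_\to(U,V)\ge n+1$.\hfill$\Box$

\subsection{The proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bounds for $m_\to$ are in Proposition \ref{prop:upper}. For the other bounds we may assume that $n=\lfloor m_\to(U,V)\rfloor$ is finite. By Proposition \ref{prop:key}, the set $V\setminus U_{[3]}^n$ is thin, and $U_{[3]}^n\subseteq U_\sharp^{2n}$ by \eqref{eq:three}. In length spaces and ultrametric spaces the proposition applies with $s=2$, and gives $e_\to(U,V)\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
The lower bounds for $d_\to$ follow from $e_\to\le d_\to$ and Proposition \ref{prop:upper}. For the upper bounds, we first show that if $E$ is Borel and $W$ is open, then
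\begin{equation}\label{eq:nbhd}
N_\rho(E)\subseteq W\quad\Longrightarrow\quad N_\rho(E_{[3]})\subseteq W_*^2,
\end{equation}
and that in length spaces and ultrametric spaces the same hypothesis gives $N_\rho(E_\sharp)\subseteq W_*$.

Suppose that $O(x,r)\setminus E$ is thin. Then $O(x,r)\subseteq\cl E$, so $N_\rho(O(x,r))\subseteq W$. In particular $O(x,R)\subseteq W$ for $R=\max\{r,\rho\}$. Hence $N_\rho(O(x,3r))\subseteq O(x,4R)\subseteq W_*^2$, which proves \eqref{eq:nbhd}. In an ultrametric space, $N_\rho(O(x,2r))\subseteq O(x,2R)\subseteq W_*$. In a length space $O(x,r+\rho)=N_\rho(O(x,r))\subseteq W$, and so $N_\rho(O(x,2r))\subseteq O(x,2r+2\rho)\subseteq W_*$.

Let $n=\lfloor m_\to(U,V)\rfloor$ be finite, and choose $\rho$ with $N_\rho(U)\subseteq U_*^{\ell(U)}$. The set $V$ is open and $V\setminus U_{[3]}^n$ is thin by Proposition \ref{prop:key}. Applying \eqref{eq:nbhd} $n$ times, we obtain
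\[V\subseteq\cl U_{[3]}^n\subseteq N_\rho(U_{[3]}^n)\subseteq U_*^{2n+\ell(U)} .\]
In the two special cases the same argument gives $V\subseteq N_\rho(U_\sharp^n)\subseteq U_*^{n+\ell(U)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CU}]
Let $S$ be a simple open set with $d(U,S)=k=C_U$, and choose $\rho$ with $N_\rho(S)\subseteq S_*$. Since $U\subseteq S_*^k\subseteq S_{[3]}^k$, \eqref{eq:nbhd} yields $N_\rho(U)\subseteq S_*^{2k+1}\subseteq U_*^{3k+1}$. Thus $\ell(U)\le3C_U+1$, and likewise for $V$. Now apply Theorem \ref{thm:open}.
\end{proof}

\subsection{Sharpness of the constants}
\begin{exl}\rm
Let $X=\R$, $U=(-1,0)\cup(0,1)$ and $V=(-2^n,2^n)$ with $n\in\N$. For $k\ge1$ we have $U_\sharp^k=O(0,2^k)$ and $U_*^k=O(0,\frac34\cdot2^k)$. Thus $m(U,V)=e(U,V)=n$ and $d(U,V)=n+1$. The upper bounds for length spaces are attained.
\end{exl}

\begin{exl}\rm
We find concentric balls with $m=n$, $e=2n$ and $d=2n+1$, for any $n\in\N$. Let
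\[X=[0,\tfrac12]\cup\bigcup_{k\in\N}\Big([4^k,\tfrac32\cdot4^k]\cup\{2\cdot4^k\}\Big).\]
As a closed subset of $\R$, this space carries a doubling measure \cite{LS}. For $j\ge-1$ let $O_j=O(0,2^j)=X\cap[0,2^j)$. Since $2^j\in X$, a ball $O(x,r)\subseteq O_j$ has $x+r\le2^j$, and so $x+2r\le2^{j+1}$. Hence $(O_j)_*=O_{j+1}$. For $j\ge0$ the set $O_j$ is closed, so also $(O_j)_\sharp=O_{j+1}$. The sets $O_{-1}$ and $O_0$ differ by the thin set $\{\frac12\}$. For $U=O_{-1}$ and $V=O_{2n}$ we conclude that $d(U,V)=2n+1$ and $e(U,V)=2n$.

On the other hand, $O_{2k+2}=B(0,2\cdot4^k)$ and $B(0,4^k)=O_{2k}\cup\{4^k\}$, and the point $4^k$ is thin. So $\mu(O_{2k+2})\le C\mu(O_{2k})$ for all $\mu\in\mathcal D_C(X)$, which gives $m(U,V)\le n$. Equality holds by Theorem \ref{thm:main}.
\end{exl}

It remains to consider the lower bounds. Concentric discs in the plane have $m=e=d$, so the next result also shows that in $\R^2$ the distance $m$ is not a function of $e$ and $d$.

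\begin{prop}
For every $n\ge1$ and $\epsilon>0$ there are simple open sets $U,V$ in the Euclidean plane with $d(U,V)=e(U,V)=n$ and $m(U,V)>2n-\epsilon$.
\end{prop}
\begin{proof}
We use coordinates $(t,u)$ and weights depending only on $t$. Fix $0<\gamma<1$, and let $\beta=\frac32-\gamma$ and $v(t)=\dist(t,\Z)^{-\gamma}$. The measure $d\lambda=v(t)\,dt\,du$ is doubling, since the average of $v$ over $(t-r,t+r)$ is comparable to $(\min\{r,1\}+\dist(t,\Z))^{-\gamma}$. Implicit constants below depend only on $\gamma$.\medskip

\noindent\emph{Step 1: one scale.} For $0<\eta<\frac1{10}$ put $T=\eta^{-\beta}$ and
\[S=\{(t,u):\dist(t,4\Z)<1\},\qquad Z=\{(t,u):\dist(t,4\Z)>2-\eta\}.\]
Let $w_0=v$ on $S$, $w_0=T^2v$ on $Z$, and $w_0=Tv$ elsewhere. We claim that $d\mu=w_0\,dt\,du$ is $KT$-doubling for some $K=K(\gamma)\ge4$. We have $\mu(2O)\le T\lambda(2O)+T^2\lambda(2O\cap Z)$ and $\mu(O)\ge\max\{\lambda(O),T\lambda(O\setminus S)\}$. So it suffices to show that
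\begin{equation}\label{eq:caps}
\lambda(2O\cap Z)\lesssim\lambda(O\setminus S)+T^{-1}\lambda(O).
\end{equation}
Let $O$ have radius $r$. By symmetry we may assume that its centre is $(a,0)$ with $0\le a\le2$. Put $s=\max\{a+r-1,0\}$. If $r>10$, then $\lambda(O\setminus S)\gtrsim\lambda(2O)$ by periodicity. The same holds if $r\le10$ and $s\ge r/10$, since then $O\setminus S$ contains a disc of radius $r/20$.

Suppose that $s<r/10$ and that $2O$ meets $Z$. Then $a+r<1+r/10$ and $a+2r>19/10$, so $\frac12<r<\frac{10}9$ and $\lambda(O)\gtrsim1$. Since $a+2r\le2+2s$, the set $2O\cap Z$ consists of at most two circular caps lying in $\{2-\eta<|t|<2+2s\}$, with chords of length $\lesssim(s+\eta)^{1/2}$. Hence
\[\lambda(2O\cap Z)\lesssim(s+\eta)^{1/2}(s+\eta)^{1-\gamma}\lesssim s^\beta+T^{-1}.\]
If $s>0$, then $O\setminus S$ contains a rectangle $(1,1+s/2)\times J$ with $|J|\gtrsim s^{1/2}$, so $\lambda(O\setminus S)\gtrsim s^\beta$. This proves \eqref{eq:caps}. Note also that
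\begin{equation}\label{eq:theta}
\theta:=\frac{\int_{-1}^1w_0\,dt}{\int_{-2}^2w_0\,dt}\lesssim\frac1{T^2\eta^{1-\gamma}}=T^{-p},\qquad\text{where }p=2-\frac{1-\gamma}\beta .
\end{equation}

Averaging translates of a measure does not increase its doubling constant. Mollifying and normalising $w_0$, we thus obtain a positive continuous $4$-periodic function $w$ of mean $1$ such that $w(t)\,dt\,du$ is $KT$-doubling. If the mollifier is narrow enough, there are $b\in(1,2)$ and a continuous $4$-periodic function $\chi\ge0$ such that $\chi=1$ on $[-b,b]$ and the mean of $\chi w$ is at most $2\theta$.\medskip

\noindent\emph{Step 2: $n$ scales.} For a large integer $N$ let
\[d\mu_N=\prod_{i=1}^nw(N^it)\,dt\,du .\]
Given a disc $O$ of radius $r$, choose $k\in\Z$ with $N^{-1/2}\le N^kr<N^{1/2}$. In what follows, $o(1)$ refers to $N\to\infty$ and is uniform in $O$. The factors with $i<k$ are constant on $2O$ up to a factor $1+o(1)$. The product of those with $i>k$ has period $4N^{-k-1}\le4N^{-1/2}r$. Tile the plane by squares of this side length. On each square the factor with $i=k$ is constant up to a factor $1+o(1)$. The squares meeting $\partial O$ or $\partial(2O)$ have total area $o(1)r^2$, and all the factors are bounded above and away from zero. Hence $\mu_N(2O)/\mu_N(O)$ is $1+o(1)$ times the same ratio for $w(N^kt)\,dt\,du$ if $1\le k\le n$, and for Lebesgue measure otherwise. Thus $\mu_N$ is $2KT$-doubling for large $N$. Averaging in the same way, one factor at a time, shows that for a fixed disc $O$ and a continuous $4$-periodic function $g$ with mean $\bar g$,
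\begin{equation}\label{eq:avg}
\int_O\prod_{i=1}^ng(N^it)\,dt\,du\to|O|\,\bar g^{\,n}.
\end{equation}

Fix $c\in(1,b)$ and let $U_0=O(0,1)$. For $k=1,\dots,n$, consider the discs of radius $cN^{-k}$ centred on the lines $t\in4N^{-k}\Z$. Their doubles cover the plane. Choose finitely many of them whose doubles meet $\cl U_{k-1}$ and together cover it, and let $U_k$ be their union. Then $U_{k-1}\subseteq(U_k)_*$, and every point of $U_k$ is within $6N^{-k}$ of $U_{k-1}$. For large $N$ it follows that $U_n\subseteq O(0,2)=(U_0)_*$, and that $\chi(N^kt)=1$ on $U_n$ for $k=1,\dots,n$.

Let $U=U_n$ and $V=U_0$. Then $d(U,V)\le n$. By \eqref{eq:avg} with $g=\chi w$ and $g=w$, we have $\mu_N(U)\le5(2\theta)^n\mu_N(V)$ for large $N$. Therefore
\[m(U,V)\ge\frac{-\log\big(5(2\theta)^n\big)}{\log(2KT)} .\]
By \eqref{eq:theta}, this exceeds $2n-\epsilon$ if $\gamma$ is close to $1$ and $T$ is large. We may assume that $\epsilon<1$, and then $m\le2e\le2d$ forces $e(U,V)=d(U,V)=n$.
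\end{proof}

\section{Bi-Lipschitz functions with respect to the doubling metric}\label{sec:maps}
For a homeomorphism $f\colon X\to Y$ of metric spaces, consider two conditions from \cite[Section 4]{FPS}, with the labels used there.
\begin{itemize}
\item[(F2)] For some $K<\infty$, the image under $f$ of each $C$-doubling measure is $C^K$-doubling, for all $C$.
\item[(F3)] For some $K<\infty$, we have $d(f^{-1}(U),f^{-1}(V))\le Kd(U,V)$ whenever $U,V\in\mathcal U_Y$.
\end{itemize}
A space $X$ is \emph{uniformly perfect} if there is $\kappa>1$ such that $O(x,r)\setminus O(x,r/\kappa)\ne\emptyset$ whenever $O(x,r)\ne X$. The map $f$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\[\frac{\delta(f(x),f(b))}{\delta(f(x),f(a))}\le\eta\Big(\frac{\delta(x,b)}{\delta(x,a)}\Big)\]
for all distinct $x,a,b\in X$. A quasisymmetric map and its inverse satisfy both conditions \cite[Example 4.4]{FPS}. It is asked in \cite[Section 5.1]{FPS} whether, for uniformly perfect spaces, condition (F3) for $f$ and $f^{-1}$ implies quasisymmetry. It is noted there that this is true on the line and for uniformly perfect ultrametric spaces, and that it is false without uniform perfectness. For related results on maps preserving doubling measures in Euclidean spaces, see \cite{Sta}.

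\begin{thm}\label{thm:qs}
Let $f\colon X\to Y$ be a homeomorphism of uniformly perfect metric spaces. Each of the following implies that $f$ is quasisymmetric:
\begin{itemize}
\item[{\rm(a)}] $f$ and $f^{-1}$ satisfy {\rm(F3)};
\item[{\rm(b)}] $X$ and $Y$ carry doubling measures, and $f$ and $f^{-1}$ satisfy {\rm(F2)}.
\end{itemize}
\end{thm}

No measures are assumed in (a), and neither part assumes completeness. In (b) this is possible because Theorem \ref{thm:main} applies directly to the images of balls.\medskip

\begin{proof}
For an open set $W$ in either space let $PW=\bigcup\{2O:O\subseteq\cl W\}$. This operation is monotone, and $PW$ contains $W_*$ and, in case (b), $W_\sharp$. There is an integer $K\ge1$ such that
\begin{equation}\label{eq:P}
f(2O)\subseteq P^Kf(O),\qquad f^{-1}(2O')\subseteq P^Kf^{-1}(O')
\end{equation}
for all balls $O\subseteq X$ and $O'\subseteq Y$. In case (a) this follows from $d(O,2O)\le1$. In case (b), the set $f(O)$ has finite measure for every doubling measure on $Y$, and $m_\to(f(O),f(2O))\le K_0$ for a fixed integer $K_0$. By Theorem \ref{thm:main}, the open set $f(2O)$ lies in the closure of $P^{2K_0}f(O)$, and hence in $P^{2K_0+1}f(O)$. The same applies to $f^{-1}$.

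By uniform perfectness, a ball contained in $B(x,r)$ is either the whole space or has radius at most $2\kappa r$. So in both spaces $W\subseteq B(x,r)$ implies $PW\subseteq O(x,(1+4\kappa)r)$. We can therefore fix $L=2^q$, with $q\ge1$ an integer, such that
\begin{equation}\label{eq:L}
W\subseteq B(x,r)\quad\Longrightarrow\quad P^KW\subseteq O(x,Lr).
\end{equation}

Fix $x\in X$ and let $E(r)=f(O(x,r))$. Define the outer and inner radii
\[D(r)=\sup_{y\in E(r)}\delta(f(x),y),\qquad\rho(r)=\sup\{s:O(y,s)\subseteq\cl E(r)\text{ for some }y\in Y\}.\]
We have $D(r)\to0$ as $r\to0$, and $D(2r)\le LD(r)$ by \eqref{eq:P} and \eqref{eq:L}. In particular $D$ is finite. If $O'\subseteq\cl E(r)$, then $f^{-1}(O')\subseteq B(x,r)$, and so $f^{-1}(2O')\subseteq O(x,Lr)$. Thus
\begin{equation}\label{eq:grow}
PE(r)\subseteq E(Lr),\qquad\rho(Lr)\ge2\rho(r).
\end{equation}

It follows that for $k<K$, every ball contained in $\cl P^kE(r)$ has radius at most $\rho(L^Kr)$. Since $E(2r)\subseteq P^KE(r)$, we get $D(2r)\le D(r)+2K\rho(L^Kr)$. Summing this over the radii $2^{-j}r$ and using \eqref{eq:grow},
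\[D(r)\le2K\sum_{j\ge1}\rho(2^{-j}L^Kr)\le4Kq\,\rho(L^Kr).\]
As $D(L^Kr)\le L^{qK}D(r)$, there is $K_1\ge1$, independent of $x$, such that $D(r)<K_1\rho(r)$ for all $r>0$.

Now let $a,b\in X\setminus\{x\}$, and put
\[u=\frac{\delta(x,b)}{\delta(x,a)},\qquad v=\frac{\delta(f(x),f(b))}{\delta(f(x),f(a))},\qquad r=2\delta(x,a).\]
There is a ball $O(y,s)\subseteq\cl E(r)$ with $s=D(r)/K_1$. Let $k$ be the least integer with $2^k>K_1(1+v)$. Then $\delta(y,f(b))\le(1+v)D(r)<2^ks$, so $f(b)\in P^kE(r)\subseteq E(L^kr)$. This gives $u\le2L^k\le K_2(1+v)^q$, where $K_2=2(2K_1)^q$. Interchanging $f$ and $f^{-1}$, or interchanging $a$ and $b$, we obtain
\[v\le K_2(1+u)^q\qquad\text{and}\qquad1/u\le K_2(1+1/v)^q .\]
The first inequality bounds $v$ in terms of $u$, and the second shows that $v\to0$ uniformly as $u\to0$. Hence $f$ is quasisymmetric.
\end{proof}

\begin{thebibliography}{9}
\bibitem{BHM} S.~M. Buckley, B. Hanson and P. MacManus, Doubling for general sets, \emph{Math. Scand.} 88 (2001), 229--245.
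\bibitem{FPS} J. Flesch, A. Predtetchinski and V. Suomala, The doubling metric and doubling measures, \emph{Ark. Mat.} 58 (2020), 243--266; arXiv:1908.07566.
\bibitem{HLP} P. Hagelstein, T. Luque and I. Parissis, Tauberian conditions, Muckenhoupt weights, and differentiation properties of weighted bases, \emph{Trans. Amer. Math. Soc.} 367 (2015), 7999--8032.
\bibitem{HS} P. Hagelstein and A. Stokolos, Tauberian conditions for geometric maximal operators, \emph{Trans. Amer. Math. Soc.} 361 (2009), 3031--3040.
\bibitem{Hei} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, New York, 2001.
\bibitem{LS} J. Luukkainen and E. Saksman, Every complete doubling metric space carries a doubling measure, \emph{Proc. Amer. Math. Soc.} 126 (1998), 531--534.
\bibitem{ORS} T. Ojala, T. Rajala and V. Suomala, Thin and fat sets for doubling measures in metric spaces, \emph{Studia Math.} 208 (2012), 195--211.
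\bibitem{RdF} J.~L. Rubio de Francia, Factorization theory and $A_p$ weights, \emph{Amer. J. Math.} 106 (1984), 533--547.
\bibitem{Sta} S.~G. Staples, Doubling measures and quasiconformal maps, \emph{Comment. Math. Helv.} 67 (1992), 119--128.
\end{thebibliography}
\end{document}
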